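\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\td}{t_{\mathrm{diff}}}
\newcommand{\ate}{\mathrm{SATE}}
\newcommand{\att}{\mathrm{SATT}}
\newcommand{\atc}{\mathrm{SATC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\Large\textbf{Exact Inference on Sample Distributional Treatment Effects:\\
The Kolmogorov--Smirnov Band under Arbitrary Heterogeneity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the classical two-sample Kolmogorov--Smirnov band covers the distributional treatment effect in every completely randomized experiment with equal arms. The result holds at every sample size and confidence level, and the potential outcomes are arbitrary fixed numbers. No valid band of constant width has a half-width smaller by more than one step of the statistic. The standard route to finite-sample validity under heterogeneous effects combines inference for the treated and for the controls through a Bonferroni correction. For this band the correction is unnecessary. We obtain finite-sample tests of equal distributions and of stochastic dominance, and a simultaneous band for the quantile shift function without rank preservation. The proof recenters the estimator at a random target and then removes the recentering with a Brunn--Minkowski inequality for balanced assignments. For unequal arms we prove the two-sided result asymptotically, uniformly over populations.
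\end{abstract}

\section{Introduction}

The Kolmogorov--Smirnov statistic is the standard tool for comparing the outcome distributions in two arms of an experiment. Randomization alone justifies its tabulated law when the treatment affects no unit. A researcher who compares distributions usually has a weaker hypothesis in mind, namely that treating everyone and treating no one would give the same distribution of outcomes. She may also want a confidence band for the difference between these two distributions. In Neyman's (1923) finite population model, the law of the estimation error then depends on how the two potential outcomes are paired within units, which is never observed. Do the tabulated critical values remain valid for every pairing? To our knowledge, this question has been open in finite samples.

We answer it for experiments with $m$ units in each arm. Let $\Delta$ be the difference between the two population distribution functions, let $\hat\Delta$ be its usual estimate, and let $D_m$ have the tabulated two-sample law. Our main result is that, for every population and every positive integer $h$,
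\begin{equation}\label{eq:intro}
\Pr\Big(\sup_y|\hat\Delta(y)-\Delta(y)|>h/m\Big)\le\Pr\big(D_m\ge h/m\big).
\end{equation}
With no treatment effect and no ties, the left side equals $\Pr(D_m>h/m)$. The population without effects is therefore least favorable, up to one atom of the distribution.

We build on Sekhon and Shem-Tov (2017), who extend Robins (1988). They observe that the difference-in-means, recentered at the sample average treatment effect on the treated (SATT), involves only the control potential outcomes. A parallel statement holds for the effect on the controls (SATC). They also show that averaging the two normal prediction intervals, each at level $1-\alpha$, gives an asymptotically valid $1-\alpha$ interval for the sample average treatment effect (SATE). We carry this recentering over to whole distribution functions, with no normal approximation. The obstacle is that the gap between the random and the fixed estimand depends on the assignment. We show that the gap can be redrawn with fresh coins, and the recentered error still involves a single outcome per unit. The gap then becomes independent noise. A counting inequality shows that, apart from a rounding allowance, removing independent noise can only improve coverage.

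The closest result is due to Sudijono, Dobriban and Tchetgen Tchetgen (2026). They prove that Fisher's randomization test is valid under the weak null in three balanced designs when the outcome is binary. In that case $\Delta$ is a single number. Inequality \eqref{eq:intro} allows arbitrary real outcomes and controls all thresholds at once.

A second line of work makes exact statements about the treated and the controls separately, and then combines them. Rigdon and Hudgens (2015) do this for binary outcomes. Chen and Li (2024) and Du and Li (2026) do it for quantiles of individual effects, the latter with the Kolmogorov--Smirnov statistic. Two statements at level $1-\alpha$ become one at level $1-2\alpha$. Applied to $\Delta$, this method bounds the left side of \eqref{eq:intro} by $2\Pr(D_m>h/m)$. The two marginal laws alone cannot give \eqref{eq:intro}, because the average of two identically distributed variables may exceed a threshold more often than either does.

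In large samples, conservative inference on several outcomes follows from a covariance bound and Anderson's (1955) inequality for Gaussian vectors, as in Cohen and Fogarty (2022). Our counting inequality is a finite-sample substitute for Anderson's. Its relatives include the inequalities of Marica and Sch\"onheim (1969) and Ahlswede and Daykin (1978), and the discrete Brunn--Minkowski inequalities of Ollivier and Villani (2012) and Halikias, Klartag and Slomka (2021). We borrow two devices. Grouping pairs of configurations by the set on which they disagree is standard for correlation inequalities (van den Berg and Fiebig, 1987). Balancing two orderings by means of two matchings is classical in discrepancy theory (Spencer, 1987).

Section \ref{sec:example} gives a numerical example, and Section \ref{sec:setting} sets up the model. Section \ref{sec:theory} states the main results, and Section \ref{sec:applications} applies them. Section \ref{sec:unequal} treats unequal arms. Sections \ref{sec:comments} and \ref{sec:discussion} contain extensions and remaining questions. All proofs are in the appendix.

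\section{Illustrative example}\label{sec:example}

Take $1{,}000$ units and treat $500$ of them. Suppose that unit $i$ has outcome $i$ under control and $\pi(i)$ under treatment, where $\pi$ is a permutation. The treatment may change every outcome, yet $\Delta$ is zero. The classical calculation covers only the identity permutation.

The table gives the half-widths of three $95\%$ bands for $\Delta$, obtained from formula \eqref{eq:GK} below.

\begin{center}
\begin{tabular}{lcl}
\hline\hline
Band & Half-width & Coverage proved for\\
\hline
Narrowest band under no effect & $0.084$ & populations without effects\\
Theorem \ref{thm:main} & $0.086$ & all populations\\
Bonferroni combination & $0.092$ & all populations\\
\hline
\end{tabular}
\end{center}

As $m$ grows, the first two half-widths behave like $1.358\sqrt{2/m}$ and the third like $1.480\sqrt{2/m}$. In a large experiment, the Bonferroni band needs about $19\%$ more units to reach the same width.

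\section{Setting, definitions and notation}\label{sec:setting}

There are $N$ units with fixed real potential outcomes $Y_i(1)$ and $Y_i(0)$. The assignment $T\in\{0,1\}^N$ is uniform among vectors with $m$ ones, and we observe $Y_i=Y_i(T_i)$. Put
\[
p=\frac mN,\qquad k=\frac1{Np(1-p)},\qquad \eps_i=2T_i-1 .
\]
The design is \emph{balanced} if $N=2m$.

Let $F_z(y)=N^{-1}\sum_i\one\{Y_i(z)\le y\}$. Let $\hat F_1$ and $\hat F_0$ be the empirical distribution functions of the observed outcomes in the treated and control arms. The distributional effect and its estimate are
\[
\Delta=F_1-F_0,\qquad \hat\Delta=\hat F_1-\hat F_0 .
\]

It is useful to regard $\Delta$ as an average effect. Let $U_i(1)$ and $U_i(0)$ be potential outcomes in any real vector space $V$, and let $\tau_i=U_i(1)-U_i(0)$. We write SATE, SATT and SATC for the averages of $\tau_i$ over all units, the treated and the controls, so that $\ate=p\,\att+(1-p)\,\atc$. The difference-in-means is
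\[
\td=\frac1m\sum_iT_iU_i(1)-\frac1{N-m}\sum_i(1-T_i)U_i(0).
\]
When $U_i(z)$ is the function $y\mapsto\one\{Y_i(z)\le y\}$, we have $\ate=\Delta$ and $\td=\hat\Delta$. We call these \emph{indicator outcomes}, and take $V$ to be the bounded functions on $\mathbb R$. A set $C\subset V$ is \emph{symmetric} if $C=-C$. Sums of sets are Minkowski sums.

In a balanced design, define
\[
D_m=\frac1m\max_{0\le j\le N}\Big|\sum_{i\le j}\eps_i\Big|,\qquad
D_m^+=\frac1m\max_{0\le j\le N}\sum_{i\le j}\eps_i .
\]
For integers $h\ge1$ let $\beta_h=\binom{2m}{m-h}/\binom{2m}{m}$, which is zero for $h>m$. Gnedenko and Korolyuk (1951) showed that
\begin{equation}\label{eq:GK}
\Pr(D_m^+\ge h/m)=\beta_h,\qquad
\Pr(D_m\ge h/m)=2\sum_{j\ge1}(-1)^{j-1}\beta_{jh}.
\end{equation}
A bound due to D\"umbgen, proved in Greene and Wellner (2016), is $\beta_h\le\exp\{-h^2/(m+\frac12)\}$. For $0<\alpha<1$, let $h_\alpha$ be the smallest $h$ with $\Pr(D_m\ge h/m)\le\alpha$. Thus $h_\alpha/m$ is the tabulated critical value.

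\section{Theory}\label{sec:theory}

We first show that the estimation error plus an independent noise is the error in an experiment without effects. We then show how to remove the noise, and specialize to distribution functions.

\subsection{Recentering with fresh coins}

The first lemma is the decomposition of Sekhon and Shem-Tov (2017), written for vector outcomes.

\begin{lemma}\label{lem:decomp}
For any allocation,
\[
\td-\att=k\sum_i(T_i-p)U_i(0),\qquad \td-\atc=k\sum_i(T_i-p)U_i(1).
\]
Consequently $\td-\ate=k\sum_i(T_i-p)\{(1-p)U_i(1)+pU_i(0)\}$. The proof is in Appendix \ref{app:recenter}.
\end{lemma}

In a balanced design, the error and the gap between the estimands are
\begin{equation}\label{eq:balanced}
\td-\ate=\sum_i\eps_iw_i,\quad w_i=\frac{U_i(1)+U_i(0)}{N},
\qquad\quad \ate-\atc=\frac1N\sum_i\eps_i\tau_i .
\end{equation}
Their sum involves only $U(1)$, but the two terms are dependent. The next lemma removes the dependence.

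\begin{lemma}\label{lem:coins}
Let the design be balanced, and let $\xi_1,\dots,\xi_N$ be independent uniform signs, independent of $T$. Put $G=N^{-1}\sum_i\xi_i\tau_i$. Let $U_i^*=U_i(1)$ if $\xi_i=\eps_i$, and $U_i^*=U_i(0)$ otherwise. Then $(U_1^*,\dots,U_N^*)$ is independent of $T$, and
\[
\td-\ate+G=\td^*,\qquad\text{where}\quad \td^*=\frac1m\sum_i\eps_iU_i^* .
\]
The proof is in Appendix \ref{app:recenter}.
\end{lemma}

In words, a fair coin selects one potential outcome of each unit, and the unit is given that outcome in both arms. Then $\td^*$ is the difference-in-means in the resulting population, which has no treatment effect. Mixtures of the two arms play a similar role in the asymptotic theory of permutation tests (Chung and Romano, 2013). Here the relation is an identity.

\subsection{Removing the noise}

On a lattice, a shifted set can contain more points than a centered one, so some allowance for rounding is needed. Fix any vectors $w_1,\dots,w_N\in V$. Call a symmetric set $K\subset V$ a \emph{balancing set} for them if every $I\subset\{1,\dots,N\}$ of even size has signs $\delta\in\{-1,1\}^I$ with
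\[
\sum_{i\in I}\delta_i=0\qquad\text{and}\qquad\sum_{i\in I}\delta_iw_i\in K .
\]
Only one such choice of signs is required for each $I$. A balancing set can therefore be far smaller than a typical value of $\sum_i\eps_iw_i$.

\begin{theorem}[Brunn--Minkowski inequality for balanced assignments]\label{thm:BM}
Let the design be balanced, let $S=\sum_i\eps_iw_i$, and let $K$ be a balancing set. For all sets $C_1,C_2\subset V$,
\[
\Pr(S\in C_1)\,\Pr(S\in C_2)\le\Pr\Big(S\in\tfrac12(C_1+C_2)+K\Big)^2 .
\]
The proof is in Appendix \ref{app:BM}.
\end{theorem}

The proof is an induction on the number of units, arranged so that the allowance $K$ is paid only once. Together with Lemma \ref{lem:coins}, it compares any population with populations that have no effects.

\begin{theorem}\label{thm:compare}
Let the design be balanced, and let $K$ be a balancing set for the vectors $w_i$ in \eqref{eq:balanced}.
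\begin{enumerate}
\item If $C$ is convex and symmetric, then $\Pr(\td-\ate\in C+K)\ge\Pr(\td^*\in C)$.
\item If $C$ is convex, then $\Pr(\td-\ate\in C+K)^2\ge1-2\Pr(\td^*\notin C)$.
\end{enumerate}
The proof is in Appendix \ref{app:compare}.
\end{theorem}

Neyman showed that ignoring heterogeneity overstates the variance. Theorem \ref{thm:compare} is a counterpart for the whole randomization distribution, in any dimension.

\subsection{Inference on the distributional effect}

For distribution functions, the rounding allowance is a single step.

\begin{lemma}\label{lem:balance}
In a balanced design with indicator outcomes, $K=\{f:\sup_y|f(y)|\le1/m\}$ is a balancing set for the vectors in \eqref{eq:balanced}. The proof is in Appendix \ref{app:main}.
\end{lemma}

\begin{theorem}\label{thm:main}
Let the design be balanced. For all potential outcomes and all integers $h\ge1$:
\begin{enumerate}
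\item The two-sided error satisfies
\[
\Pr\Big(\sup_y|\hat\Delta(y)-\Delta(y)|>\frac hm\Big)\le\Pr\Big(D_m\ge\frac hm\Big)\le2\exp\Big(-\frac{h^2}{m+1/2}\Big).
\]
In particular, the closed band $\hat\Delta\pm h_\alpha/m$ contains $\Delta$ everywhere with probability at least $1-\alpha$.
\item If $\beta_h\le1/2$, then
\[
\Pr\Big(\sup_y\{\hat\Delta(y)-\Delta(y)\}>\frac hm\Big)\le1-\sqrt{1-2\beta_h}.
\]
The same bound holds for $\Delta-\hat\Delta$.
\item If $r$ is a constant and the closed band $\hat\Delta\pm r$ has coverage at least $1-\alpha$ for every population, then $r\ge(h_\alpha-1)/m$.
\end{enumerate}
The proof is in Appendix \ref{app:main}.
\end{theorem}

Let $h_\alpha^+$ be the smallest $h$ with $\beta_h\le\alpha-\alpha^2/2$. By part 2, the margin $h_\alpha^+/m$ gives a one-sided band at level $1-\alpha$. For a $95\%$ band one reads the one-sided table at $0.04875$, where the Bonferroni method reads it at $0.025$.

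\section{Three applications}\label{sec:applications}

The first application is to testing. The second is to Doksum's (1974) shift function
\[
\theta(x)=F_1^{-1}(F_0(x))-x,\qquad F_1^{-1}(u)=\inf\{y:F_1(y)\ge u\},
\]
which is the quantile treatment effect at the control outcome $x$. The third is to the share of units whose individual effect exceeds a given amount. Write $X_{(1)}\le\dots\le X_{(m)}$ for the observed treated outcomes, with $X_{(j)}=-\infty$ for $j\le0$ and $X_{(j)}=\infty$ for $j>m$.

\begin{theorem}\label{thm:apps}
In a balanced design, the following hold for all potential outcomes.
\begin{enumerate}
\item The test that rejects when $\sup_y|\hat\Delta(y)|>h_\alpha/m$ has level $\alpha$ for the hypothesis $F_1=F_0$. The test that rejects when $\sup_y\{\hat F_0(y)-\hat F_1(y)\}>h^+_\alpha/m$ has level $\alpha$ for the hypothesis $F_1\ge F_0$.
\item With probability at least $1-\alpha$, for all $x$ with $F_0(x)>0$,
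\[
X_{(m\hat F_0(x)-h_\alpha)}-x\;\le\;\theta(x)\;\le\;X_{(m\hat F_0(x)+h_\alpha+1)}-x .
\]
\item For each fixed $c\in\mathbb R$, with probability at least $1-\alpha$,
\[
\frac1N\sum_i\one\{Y_i(1)-Y_i(0)>c\}\;\ge\;\sup_y\{\hat F_0(y)-\hat F_1(y+c)\}-\frac{h^+_\alpha}{m}.
\]
\end{enumerate}
The proof is in Appendix \ref{app:apps}.
\end{theorem}

The two-sided test in part 1 is the textbook test, except that it does not reject when the statistic equals the critical value. Part 2 has the form of the band of Doksum and Sievers (1976), which was derived for independent samples. The direct finite population version of their argument requires every unit to have the same rank under treatment and control. No such condition is needed here. Part 3 estimates Makarov's bound, as do Fan and Park (2010) and Du and Li (2026).

\section{Unequal allocation}\label{sec:unequal}

Lemma \ref{lem:coins} relies on the symmetry between the arms, and we do not have an exact version of Theorem \ref{thm:main} for general $p$. The two-sided conclusion does hold in the limit, with no condition on the outcomes or on the allocation ratio. Let $B$ be a standard Brownian bridge.

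\begin{theorem}\label{thm:unequal}
If $\min(m,N-m)\to\infty$, then for every $x>0$,
\[
\sup\;\Pr\Big(\sup_y|\hat\Delta(y)-\Delta(y)|>x\sqrt k\Big)\longrightarrow\Pr\Big(\sup_{0\le u\le1}|B(u)|>x\Big),
\]
where the outer supremum is over all populations of size $N$. The proof is in Appendix \ref{app:unequal}.
\end{theorem}

\section{Comments}\label{sec:comments}

\emph{Remark 1.} A nearly balanced design can be handled in finite samples. Discard $d=|N-2m|$ units at random from the larger arm. Given the retained units, the design is balanced, and their distributional effect differs from $\Delta$ by at most $2d/N$. The band computed from them, with $2d/N$ added to its half-width, is therefore valid for $\Delta$.

\emph{Remark 2.} Suppose that assignment is by independent fair coins, and use the estimator $\tilde\Delta(y)=(2/N)\sum_i\eps_i\one\{Y_i\le y\}$. Its error is again $\sum_i\eps_iw_i$. Appendices \ref{app:BM}--\ref{app:main} apply once we drop the requirements that subsets have even size and that signs sum to zero. In Lemma \ref{lem:balance}, the last unit of an ordering of odd length is left unmatched. The result is
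\[
\Pr\Big(\sup_y|\tilde\Delta(y)-\Delta(y)|>\frac{2h}N\Big)\le\Pr\Big(\max_{j\le N}\Big|\sum_{i\le j}\eps_i\Big|\ge h\Big).
\]

\emph{Remark 3.} Under noncompliance, with the exclusion restriction and no defiers, the distributional effect of assignment is the share of compliers times the distributional effect among compliers. Abadie (2002) uses this fact to build bootstrap tests of equality and first-order dominance for compliers. Part 1 of Theorem \ref{thm:apps} tests the same hypotheses about the experimental units in finite samples, however weak the instrument.

\emph{Remark 4.} Our critical values are those for data without ties, so they are conservative for outcomes with few values. For binary outcomes, the test studied by Sudijono et al.\ (2026) is the natural choice, and their theorem is not a special case of ours. In small samples the extra step in our band can also outweigh the Bonferroni correction. Both half-widths are constants, so the smaller may be used.

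\section{Discussion}\label{sec:discussion}

Recentering at the effect on one arm yields a pivot, at the price of a random estimand. We have shown that in a balanced experiment the same pivot can be used for the fixed estimand. For distribution functions the cost is one step of the statistic. The Kolmogorov--Smirnov band is thus justified by randomization alone, whatever the individual effects are.

Three questions remain. The first is whether an exact inequality holds for general allocation ratios. The second is whether the two-sided test stays valid when it also rejects at the critical value. The third is whether part 3 of Theorem \ref{thm:apps} holds simultaneously in $c$. The bounds of Du and Li (2026) are simultaneous in $c$, and we have not removed the Bonferroni correction from that statement.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abadie, A. (2002). Bootstrap tests for distributional treatment effects in instrumental variable models. \emph{J. Amer. Statist. Assoc.} 97.

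Ahlswede, R. and Daykin, D. E. (1978). An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete} 43.

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6.

van den Berg, J. and Fiebig, U. (1987). On a combinatorial conjecture concerning disjoint occurrences of events. \emph{Ann. Probab.} 15.

Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.

Chen, Z. and Li, X. (2024). Enhanced inference for distributions and quantiles of individual treatment effects in various experiments. Preprint.

Chung, E. and Romano, J. P. (2013). Exact and asymptotically robust permutation tests. \emph{Ann. Statist.} 41.

Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. \emph{J. R. Stat. Soc. B} 84.

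Doksum, K. (1974). Empirical probability plots and statistical inference for nonlinear models in the two-sample case. \emph{Ann. Statist.} 2.

Doksum, K. and Sievers, G. L. (1976). Plotting with confidence: graphical comparisons of two populations. \emph{Biometrika} 63.

Du, J. and Li, X. (2026). Sharp design-based inference for quantiles of individual treatment effects. arXiv:2611.00607.

Fan, Y. and Park, S. S. (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. \emph{Econometric Theory} 26.

Gnedenko, B. V. and Korolyuk, V. S. (1951). On the maximum discrepancy between two empirical distributions. \emph{Dokl. Akad. Nauk SSSR} 80.

Greene, E. and Wellner, J. A. (2016). Finite sampling inequalities: an application to two-sample Kolmogorov--Smirnov statistics. \emph{Stochastic Process. Appl.} 126. arXiv:1502.00342.

H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5.

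Halikias, D., Klartag, B. and Slomka, B. A. (2021). Discrete variants of Brunn--Minkowski type inequalities. \emph{Ann. Fac. Sci. Toulouse Math.} 30.

Marica, J. and Sch\"onheim, J. (1969). Differences of sets and a problem of Graham. \emph{Canad. Math. Bull.} 12.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990).

Ollivier, Y. and Villani, C. (2012). A curved Brunn--Minkowski inequality on the discrete hypercube. \emph{SIAM J. Discrete Math.} 26.

Rigdon, J. and Hudgens, M. G. (2015). Randomization inference for treatment effects on a binary outcome. \emph{Stat. Med.} 34.

Robins, J. M. (1988). Confidence intervals for causal parameters. \emph{Stat. Med.} 7.

Sekhon, J. S. and Shem-Tov, Y. (2017). Inference on a new class of sample average treatment effects. arXiv:1708.02140.

Spencer, J. (1987). \emph{Ten Lectures on the Probabilistic Method}. SIAM.

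Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.
\par}

\appendix
\section*{\LARGE Appendix: Proofs}

\section{Proofs of Lemmas \ref{lem:decomp} and \ref{lem:coins}}\label{app:recenter}

\subsubsection*{Lemma \ref{lem:decomp}}
Subtracting SATT from $\td$ replaces $U_i(1)$ by $U_i(0)$ in the treated mean. Subtracting SATC replaces $U_i(0)$ by $U_i(1)$ in the control mean. In both cases, the coefficient of unit $i$ is
\[
\frac{T_i}m-\frac{1-T_i}{N-m}=k(T_i-p).
\]
Averaging the two identities with weights $p$ and $1-p$ gives the third. When $N=2m$ we have $k(T_i-p)=\eps_i/m$, which gives \eqref{eq:balanced}. \qed

\subsubsection*{Lemma \ref{lem:coins}}
Given $T$, the products $\eps_i\xi_i$ are independent uniform signs. They are therefore independent of $T$. So is $U^*$, because
\[
U_i^*=\tfrac12\{U_i(1)+U_i(0)\}+\tfrac12\eps_i\xi_i\tau_i .
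\]
Multiplying by $\eps_i/m$ gives $\eps_iU_i^*/m=\eps_iw_i+\xi_i\tau_i/N$. Summing over $i$ and using \eqref{eq:balanced} proves the identity. \qed

\section{Proof of Theorem \ref{thm:BM}}\label{app:BM}

For a set $I$ of even size, let $\Omega_I$ be the set of vectors in $\{-1,1\}^I$ that sum to zero. The set $\Omega_\emptyset$ contains only the empty vector. For $\delta\in\Omega_I$ and $E\subset V$, write
\[
S(\delta)=\sum_{i\in I}\delta_iw_i,\qquad
n_I(E)=\#\{\delta\in\Omega_I:S(\delta)\in E\},\qquad
E^\sharp=\tfrac12(E-E)+K .
\]
Since $\Omega_I=-\Omega_I$, we have $n_I(-E)=n_I(E)$. The set $E^\sharp$ is symmetric. The assumption on $K$ says that $n_I(K)\ge1$ for every $I$ of even size.

\subsubsection*{Step 1: counting pairs}
Take $(\sigma,\sigma')\in\Omega_I\times\Omega_I$, and let $L$ be the set of coordinates where they differ. Let $\delta$ be the restriction of $\sigma$ to $L$, and $s$ its restriction to $I\setminus L$. Because $\sum_{i\in L}\sigma_i=\frac12\sum_{i\in I}(\sigma_i-\sigma_i')=0$, the set $L$ has even size, $\delta\in\Omega_L$, and $s\in\Omega_{I\setminus L}$. Conversely, each such triple $(L,s,\delta)$ comes from exactly one pair. Moreover,
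\[
S(\sigma)=S(s)+S(\delta),\qquad S(\sigma')=S(s)-S(\delta).
\]
Write $[C_1,C_2]_a=\{x\in V:a+x\in C_1,\ a-x\in C_2\}$. Then, for any sets $C_1$ and $C_2$,
\begin{equation}\label{eq:pairs}
n_I(C_1)\,n_I(C_2)=\sum_{\substack{L\subset I\\ |L|\text{ even}}}\ \sum_{s\in\Omega_{I\setminus L}}n_L\big([C_1,C_2]_{S(s)}\big).
\end{equation}

\subsubsection*{Step 2: an inclusion}
Let $M=\frac12(C_1+C_2)+K$. We claim that, for every $a\in V$,
\begin{equation}\label{eq:inclusion}
\big([C_1,C_2]_a\big)^\sharp\subset[M,M]_a .
\end{equation}
Take $z=\frac12(x-x')+\kappa$ with $x,x'\in[C_1,C_2]_a$ and $\kappa\in K$. Then
\[
a+z=\tfrac12\{(a+x)+(a-x')\}+\kappa,\qquad
a-z=\tfrac12\{(a+x')+(a-x)\}-\kappa .
\]
Both points lie in $M$, the second because $K$ is symmetric. This proves \eqref{eq:inclusion}.

\subsubsection*{Step 3: the induction}
We show by induction on $|I|$ that
\begin{equation}\label{eq:sharp}
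n_I(E)\le n_I(E^\sharp)\qquad\text{for every }E\subset V .
\end{equation}
Put $u=n_I(E)$ and $v=n_I(E^\sharp)$. If $u=0$ there is nothing to prove. If $u\ge1$, then $E$ is nonempty, so $K\subset E^\sharp$ and $v\ge n_I(K)\ge1$. This settles the case $I=\emptyset$, where $u\le1$.

Now let $I\neq\emptyset$ and $u\ge1$, and suppose that \eqref{eq:sharp} holds for all smaller index sets. Apply \eqref{eq:pairs} to the pair $(E,-E)$, and again to the pair $(E^\sharp,E^\sharp)$. The left sides are $u^2$ and $v^2$. Each right side has one term with $L=I$, and in it $S(s)=0$. Since $[E,-E]_0=E$ and $[E^\sharp,E^\sharp]_0=E^\sharp$, these terms are $u$ and $v$.

For every other term, the induction hypothesis and then \eqref{eq:inclusion}, with $C_1=E$ and $C_2=-E$, give
\[
n_L\big([E,-E]_{S(s)}\big)\le n_L\Big(\big([E,-E]_{S(s)}\big)^\sharp\Big)\le n_L\big([E^\sharp,E^\sharp]_{S(s)}\big).
\]
Summing over $L\ne I$ and $s$ yields $u^2-u\le v^2-v$. Both $u$ and $v$ are at least $1$, and $t^2-t$ is strictly increasing on $[1,\infty)$. Hence $u\le v$.

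\subsubsection*{Step 4: conclusion}
Let $I=\{1,\dots,N\}$, and let $C_1,C_2$ be arbitrary. By \eqref{eq:sharp} and \eqref{eq:inclusion}, each term of \eqref{eq:pairs} for $(C_1,C_2)$ is at most the corresponding term for $(M,M)$. Thus $n_I(C_1)n_I(C_2)\le n_I(M)^2$. Since $\eps$ is uniform on $\Omega_I$, division by $|\Omega_I|^2$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:compare}}\label{app:compare}

Let $S=\td-\ate$, let $Q=\Pr(S\in C+K)$, and let $\phi(g)=\Pr(S+g\in C)$ for $g\in V$. Apply Theorem \ref{thm:BM} with $C_1=C-g$ and $C_2=C+g$. By convexity $\frac12(C_1+C_2)=C$, so
\begin{equation}\label{eq:logconcave}
\phi(g)\,\phi(-g)\le Q^2\qquad\text{for all }g .
\end{equation}
The variable $G$ of Lemma \ref{lem:coins} is independent of $S$ and has the same law as $-G$. Therefore
\[
\mathbb E\,\phi(G)=\mathbb E\,\phi(-G)=\Pr(\td^*\in C).
\]

If $C$ is symmetric, then $\phi(g)=\phi(-g)$, because $S$ and $-S$ have the same law. By \eqref{eq:logconcave}, $\phi(g)\le Q$ for all $g$. Taking the expectation at $g=G$ proves part 1.

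For part 2, the inequality $(1-\phi(g))(1-\phi(-g))\ge0$ and \eqref{eq:logconcave} give $Q^2\ge\phi(g)+\phi(-g)-1$. Taking the expectation at $g=G$ gives $Q^2\ge2\Pr(\td^*\in C)-1$. \qed

\section{Proofs of Lemma \ref{lem:balance} and Theorem \ref{thm:main}}\label{app:main}

\subsubsection*{Lemma \ref{lem:balance}}
Let $I$ have even size. Sort its units by $Y_i(1)$, breaking ties arbitrarily. Match the first with the second, the third with the fourth, and so on. Form a second matching in the same way from $Y_i(0)$. Every cycle in the union of two matchings alternates between them and so has even length. The union is therefore bipartite, and there are signs $\delta_i$ that are opposite on every pair of both matchings. These signs sum to zero.

For each $z$ and $y$, the set $\{i\in I:Y_i(z)\le y\}$ is an initial segment of the corresponding order. It consists of whole pairs and at most one further unit. Hence $|\sum_{i\in I}\delta_i\one\{Y_i(z)\le y\}|\le1$, and $|\sum_{i\in I}\delta_iw_i(y)|\le2/N=1/m$. \qed

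\subsubsection*{Theorem \ref{thm:main}}
With indicator outcomes, $U_i^*$ is the function $y\mapsto\one\{Y_i^*\le y\}$, where $Y_i^*\in\{Y_i(0),Y_i(1)\}$ and the vector $Y^*$ is independent of $T$. Condition on $Y^*$ and sort the units by it, breaking ties by index. Every value of $m\,\td^*(y)$ is a partial sum of the reordered signs, and these signs are uniform among sign vectors that sum to zero. So $\sup_y|\td^*(y)|$ is stochastically at most $D_m$, and $\sup_y\td^*(y)$ is stochastically at most $D_m^+$. Let $K$ be as in Lemma \ref{lem:balance}.

For part 1, take $C=\{f:\sup|f|\le(h-1)/m\}$. This set is convex and symmetric, and $C+K\subset\{f:\sup|f|\le h/m\}$. Since $mD_m$ is an integer, $\Pr(\td^*\notin C)\le\Pr(D_m\ge h/m)$. Part 1 of Theorem \ref{thm:compare} gives the first inequality. The second follows from $\Pr(D_m\ge h/m)\le2\beta_h$ and D\"umbgen's bound.

For part 2, take the convex set $C=\{f:\sup f\le(h-1)/m\}$. Then $C+K\subset\{f:\sup f\le h/m\}$ and $\Pr(\td^*\notin C)\le\beta_h$. Part 2 of Theorem \ref{thm:compare} gives the bound. By \eqref{eq:balanced}, the processes $\hat\Delta-\Delta$ and $\Delta-\hat\Delta$ have the same law.

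For part 3, take $Y_i(1)=Y_i(0)=i$, so that $\sup|\hat\Delta-\Delta|=D_m$. Note that $h_\alpha\ge2$, because $D_m\ge1/m$ always. If $r<(h_\alpha-1)/m$, the band fails with probability at least $\Pr(D_m\ge(h_\alpha-1)/m)$. This exceeds $\alpha$ by the minimality of $h_\alpha$. \qed

\section{Proof of Theorem \ref{thm:apps}}\label{app:apps}

The condition $\beta_h\le\alpha-\alpha^2/2$ says that $1-2\beta_h\ge(1-\alpha)^2$. So the bound in part 2 of Theorem \ref{thm:main} is at most $\alpha$ when $h=h_\alpha^+$.

\emph{Part 1.} If $F_1=F_0$, then $\hat\Delta=\hat\Delta-\Delta$. If $F_1\ge F_0$, then $\hat F_0-\hat F_1\le\Delta-\hat\Delta$. In each case Theorem \ref{thm:main} applies.

\emph{Part 2.} Let $R_i(z)$ be the rank of $Y_i(z)$ among $Y_1(z),\dots,Y_N(z)$, with ties broken by index. Put
\[
a_j=\sum_iT_i\one\{R_i(1)\le j\},\qquad b_j=\sum_i(1-T_i)\one\{R_i(0)\le j\}.
\]
The population with potential outcomes $R_i(1)$ and $R_i(0)$ has zero distributional effect. By Theorem \ref{thm:main}, with probability at least $1-\alpha$ we have $|a_j-b_j|\le h_\alpha$ for all $j$.

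Given $x$, let $j=NF_0(x)\ge1$. Then $b_j=m\hat F_0(x)$, and $F_1^{-1}(F_0(x))$ is the $j$th smallest value of $Y(1)$. The $a_j$ treated units with rank at most $j$ have outcomes no larger than this value. The other treated units have outcomes no smaller. Hence
\[
X_{(a_j)}\le F_1^{-1}(F_0(x))\le X_{(a_j+1)},
\]
and the claim follows from $b_j-h_\alpha\le a_j\le b_j+h_\alpha$.

\emph{Part 3.} For every $y$, the difference $F_0(y)-F_1(y+c)$ is at most the share of units with $Y_i(0)\le y$ and $Y_i(1)>y+c$. Each of these units has an effect greater than $c$. Now apply part 2 of Theorem \ref{thm:main} to the potential outcomes $Y_i(1)-c$ and $Y_i(0)$. With probability at least $1-\alpha$, for all $y$,
\[
F_0(y)-F_1(y+c)\ge\hat F_0(y)-\hat F_1(y+c)-h^+_\alpha/m .
\]
Taking the supremum over $y$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:unequal}}\label{app:unequal}

We use three published results.
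\begin{enumerate}
\item[(a)] Consider lists of numbers with sum zero and sum of squares one, whose largest absolute value tends to zero. The partial sum process of a uniformly random permutation of the list converges weakly to $B$ (Billingsley, 1968, Theorem 24.1).
\item[(b)] If the numbers $c_{Ni}$ are uniformly bounded, their population variance tends to $\sigma^2$, and $\min(m,N-m)\to\infty$, then $\sqrt k\sum_i(T_i-p)c_{Ni}$ converges in law to $N(0,\sigma^2)$. For $\sigma>0$ this follows from H\'ajek (1960), and for $\sigma=0$ from Chebyshev's inequality.
\item[(c)] If $\Sigma'-\Sigma$ is positive semidefinite, then $N(0,\Sigma)$ gives every symmetric convex set at least as much mass as $N(0,\Sigma')$ does (Anderson, 1955).
\end{enumerate}

Take any sequence of populations, and put $Z=(\hat\Delta-\Delta)/\sqrt k$. By Lemma \ref{lem:decomp},
\[
Z(y)=\sqrt k\sum_i(T_i-p)v_i(y),\qquad v_i(y)=(1-p)\one\{Y_i(1)\le y\}+p\one\{Y_i(0)\le y\}.
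\]
Breaking ties among the $2N$ potential outcomes by a small perturbation only adds terms to $\sup|Z|$. We may therefore assume that they are distinct. With the ranks of Appendix \ref{app:apps}, let $W_z(u)=\sqrt k\sum_i(T_i-p)\one\{R_i(z)\le Nu\}$. Then
\[
Z(y)=(1-p)\,W_1(F_1(y))+p\,W_0(F_0(y)).
\]
Since $k\to0$, each $W_z$ converges weakly to $B$ by (a). For a population without effects or ties, $\sup|Z|=\sup|W_0|$. This gives the lower bound in the theorem.

For the upper bound, let $H=(1-p)F_1+pF_0$, which has jumps of at most $1/N$. Fix an integer $J\ge2$ and take $N\ge J$. Set $y_0=-\infty$, $y_J=\infty$, and $y_j=H^{-1}(j/J)$ for $0<j<J$. Then $H(y_j)\to j/J$, and $H$ increases by at most $2/J$ between consecutive grid points.

\subsubsection*{The process on the grid}
Let $\iota$ be a uniformly random unit, and let $\Sigma_N$ be the covariance matrix of $(v_\iota(y_j))_{0<j<J}$. Every subsequence has a further subsequence along which $\Sigma_N$ converges to some $\Sigma$. Along it, $(Z(y_j))_j$ converges in law to $N(0,\Sigma)$, by (b) and the Cram\'er--Wold device.

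Let $Y^*$ equal $Y_\iota(1)$ with probability $1-p$ and $Y_\iota(0)$ otherwise, the choice being independent of $\iota$. Then $Y^*$ has distribution function $H$, and $v_\iota(y)=\Pr(Y^*\le y\mid\iota)$. By the law of total variance, $\Sigma_N$ is at most the covariance matrix of $(\one\{Y^*\le y_j\})_j$ in the semidefinite order. The latter converges to the covariance matrix of $(B(j/J))_j$. By (c), for $0<\eta<x$,
\begin{equation}\label{eq:grid}
\limsup\;\Pr\Big(\max_j|Z(y_j)|\ge x-\eta\Big)\le\Pr\big(\sup|B|\ge x-\eta\big).
\end{equation}

\subsubsection*{The process between grid points}
Let $\omega_z(t)=\sup_{|u-u'|\le t}|W_z(u)-W_z(u')|$. For $0<c\le1$, subadditivity gives $c\,\omega_z(t/c)\le c\lceil1/c\rceil\omega_z(t)\le2\omega_z(t)$. Between consecutive grid points, each of $(1-p)F_1$ and $pF_0$ increases by at most $2/J$. Therefore
\[
\sup_y|Z(y)|\le\max_j|Z(y_j)|+2\omega_1(2/J)+2\omega_0(2/J).
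\]
Each $W_z$ has a continuous weak limit, so
\[
\lim_{J\to\infty}\limsup_N\;\Pr\big(2\omega_1(2/J)+2\omega_0(2/J)>\eta\big)=0 .
\]
With \eqref{eq:grid}, this gives $\limsup\Pr(\sup|Z|>x)\le\Pr(\sup|B|\ge x-\eta)$. Let $\eta\downarrow0$ and use the continuity of the law of $\sup|B|$. The sequence of populations was arbitrary, so the bound holds for the supremum over populations. \qed

\end{document}
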